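\documentclass{amsart}

\usepackage{amssymb,mathtools,enumitem,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cT}{\mathsf{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\susp}{\Sigma}
\newcommand{\kos}[2]{{#1}/\!\!/{#2}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rL}{\mathrm{L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\level}{level}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{An elementary approach to regular sequences in triangulated categories}
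\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{regular sequences, triangulated categories, ghost maps, Koszul objects, local cohomology, level}
\subjclass[2020]{18G80 (primary), 13D45, 13C15}

\begin{document}

\begin{abstract}
Kekkou, Letz and Stephan characterized weakly regular sequences in an $R$-linear triangulated category by ghost maps between Koszul objects, and by ghost maps between local cohomology objects. This note obtains both characterizations from a single induction, based on an elementary lemma about modules. The proof uses no homotopy colimits and does not need $R$ to be noetherian. Short proofs of their homotopy colimit formula for local cohomology and of their lower bound for level are included.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

In commutative algebra one can recognize a regular sequence from Koszul homology or from local cohomology. Kekkou, Letz and Stephan \cite{KLS} carried both criteria over to triangulated categories with an action of a graded-commutative ring. There the Koszul complex becomes the Koszul object $\kos{M}{x}$, local cohomology becomes the functor $\Gamma_{\cV(x)}$ of Benson, Iyengar and Krause \cite{BIK08}, and the vanishing conditions are expressed by \emph{$C$-ghost} morphisms, that is, morphisms sent to zero by $\Hom^*_\cT(C,-)$. We give a simpler proof of their main theorem.

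\begin{introthm}\label{thmA}
Let $\cT$ be a triangulated category, linear over a graded-commutative ring $R$. For objects $C$, $M$ of $\cT$ and elements $x_1,\ldots,x_t$ of $R$, consider the conditions:
\begin{enumerate}
\item\label{A:reg} the sequence $x_1,\ldots,x_t$ is weakly regular on the module $\Hom^*_\cT(C,M)$;
\item\label{A:kos} $\susp^{-s}\kos{M}{(x_1,\ldots,x_s)} \to \susp^{-s+1}\kos{M}{(x_1,\ldots,x_{s-1})}$ is $C$-ghost for $1\leq s\leq t$;
\item\label{A:gamma} $\Gamma_{\cV(x_1,\ldots,x_s)}M \to \Gamma_{\cV(x_1,\ldots,x_{s-1})}M$ is $C$-ghost for $1\leq s\leq t$.
\end{enumerate}
Then \eqref{A:reg} and \eqref{A:kos} are equivalent. When $\cT$ is compactly generated and $C$ is compact, all three conditions are equivalent.
\end{introthm}

This is \cite[Theorem~A]{KLS}, except that there $R$ is assumed to be noetherian in \eqref{A:gamma}. We prove it in Section~\ref{sec:regular}.

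The equivalence of \eqref{A:reg} and \eqref{A:kos} comes from a long exact sequence, here as in \cite{KLS}. The difficulty lies in \eqref{A:gamma}. In \cite{KLS} this condition is compared with the Koszul objects on all powers of the elements. That comparison relies on the description of $\Gamma_{\cV(x)}M$ as a homotopy colimit from \cite[Proposition~2.9]{BIK11}. It also needs that local cohomology functors are $R$-linear, preserve homotopy colimits and commute with one another.

We use none of these facts, and pass directly between \eqref{A:reg} and \eqref{A:gamma}. Suppose that $x$ acts injectively on $X=\Hom^*_\cT(C,M)$. The cohomology of $\kos{M}{x}$ is then $X/xX$. The cohomology of $\Gamma_{\cV(x)}M$ has the form $Y/X$, where $Y/X$ is $x$-torsion and $x$ acts bijectively on $Y$. The key observation, Lemma~\ref{lem:key}, is that \emph{$X/xX$ and $Y/X$ have the same weakly regular sequences}. One can therefore remove the first morphism in \eqref{A:kos} or in \eqref{A:gamma} and induct on $t$. The only thing we need to know about local cohomology is its universal property.

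Replacing $X/xX$ by $X[x^{-1}]/X$ is an old idea. It underlies the chromatic resolution of Miller, Ravenel and Wilson \cite{MRW}. It also appears in the exactness theorem for modules of generalized fractions, due to Sharp and Zakeri \cite{SZ} with a shorter proof by O'Carroll \cite{OC}, which detects weakly regular sequences by iterating localizations and cokernels. Lemma~\ref{lem:key} is a close relative of that theorem. Our contribution is to use it in place of the homotopy colimit.

The other two theorems in the introduction of \cite{KLS} are not needed for Theorem~\ref{thmA}, but they follow quickly from the same tools and one more lemma, Lemma~\ref{lem:colim}. The first is a bound for level.

\begin{introthm}\label{thmB}
Let $\cT$ be a triangulated category, linear over a graded-commutative ring $R$, and let $x_1,\ldots,x_t$ be weakly regular on $\Hom^*_\cT(C,C)$. If every $x_s$ acts nilpotently on an object $M\neq 0$, then
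\[
\level^C_\cT(M)\geq t+1\,.
\]
This applies to each non-zero object $M$ of $\thick_\cT(\kos{C}{(x_1,\ldots,x_t)})$.
\end{introthm}

This contains \cite[Theorem~B]{KLS}. Our proof, in Section~\ref{sec:level}, follows the outline of the original one. For related bounds on Rouquier dimension see \cite{Letz,Mifune}. The second theorem computes local cohomology.

\begin{introthm}\label{thmC}
Let $\cT$ be a compactly generated triangulated category, linear over a graded-commutative ring $R$. For $M\in\cT$ and $x_1,\ldots,x_t\in R$ one has
\[
\hocolim_n \susp^{-t}\kos{M}{(x_1^n,\ldots,x_t^n)} \cong \Gamma_{\cV(x_1,\ldots,x_t)}M\,,
\]
compatibly with the morphisms to $M$.
\end{introthm}

For noetherian $R$ this is \cite[Theorem~C]{KLS}. Instead of support theory, our proof uses that the torsion subcategory is generated by objects on which the $x_s$ act nilpotently. Testing against such objects is familiar from the work of Dwyer and Greenlees \cite{DG}. The precise statement, Theorem~\ref{thm:hocolim}, includes a compatibility with connecting morphisms that is left open in a remark in \cite[Section~3]{KLS}.

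%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Koszul objects}

Throughout, $R$ is a graded-commutative ring and $\cT$ is an $R$-linear triangulated category. Modules are graded and elements are homogeneous. We write $\bx$ for a sequence $x_1,\ldots,x_t$ in $R$, and $\bx_s$ for its first $s$ terms.

\subsection{Linear triangulated categories}

The $R$-linear structure is a homomorphism from $R$ to the graded center of $\cT$. Thus each $x\in R$ gives natural morphisms $x\colon N\to\susp^{|x|}N$, and
\[
\rH_D(N)\coloneqq\Hom^*_\cT(D,N)=\bigoplus_{n\in\mathbb{Z}}\Hom_\cT(D,\susp^nN)
\]
is an $R$-module. Up to sign, $x$ acts on it by composition with the morphism $x$ on $D$, and equally by composition with the morphism $x$ on $N$. An exact triangle in either variable induces a long exact sequence.

We suppress shifts and signs in these sequences. That is, a homomorphism of modules may have any degree, and need only commute with elements of $R$ up to sign. Its kernel and image are still submodules. A module is \emph{$x$-torsion} if each of its elements is killed by a power of $x$.

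\subsection{Koszul objects}

The Koszul object $\kos{N}{x}$ is a cone of $x\colon N\to\susp^{|x|}N$. For a sequence one sets $\kos{M}{\bx_0}=M$ and $\kos{M}{\bx_s}=\kos{(\kos{M}{\bx_{s-1}})}{x_s}$. The objects $K_s=\susp^{-s}\kos{M}{\bx_s}$ then fit into exact triangles
\begin{equation}\label{eq:kos}
K_s\longrightarrow K_{s-1}\xrightarrow{\;x_s\;}\susp^{|x_s|}K_{s-1}\longrightarrow\susp K_s\,.
\end{equation}
The morphisms $K_s\to K_{s-1}$ are those in Theorem~\ref{thmA}\eqref{A:kos}.

\subsection{Nilpotent objects}

An object $N$ is \emph{$x$-nilpotent} if some power of $x$ is zero on $N$. Equivalently, $\rH_D(N)$ is $x$-torsion for every object $D$; for the converse direction consider $\id_N\in\rH_N(N)$. We call $N$ \emph{$\bx$-nilpotent} if it is $x_s$-nilpotent for all $s$. The next lemma is standard; compare \cite[Section~5]{BIK08}.

\begin{lemma}\label{lem:nil}
The $x$-nilpotent objects form a thick subcategory, which contains $\kos{N}{x}$ for every $N$. In particular, $\kos{N}{\bx}$ is $\bx$-nilpotent.
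\end{lemma}
\begin{proof}
The subcategory is thick because $x$-torsion modules are closed under submodules, quotients and extensions. The module $\rH_D(\kos{N}{x})$ is an extension of the kernel of $x$ on $\rH_D(N)$ by its cokernel, so $x^2$ kills it. The last assertion follows from the first two by induction on $t$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The local cohomology functor}\label{sec:gamma}

In this section $\cT$ is compactly generated. We recall the definition of local cohomology and extract from it the two properties that enter Theorem~\ref{thmA}.

\subsection{The universal property}

Let $\cT_{\bx}$ be the localizing subcategory generated by the compact $\bx$-nilpotent objects. For the empty sequence this is $\cT$.

The category $\cT_{\bx}$ is the one denoted by $\cT_{\cV(\bx)}$ in \cite[Section~3]{KLS}, whose generators are the compact objects $D$ with $\rH_D(D)_\fp=0$ for all homogeneous primes $\fp\notin\cV(\bx)$. Indeed, this condition says that every homogeneous prime containing the annihilator of $\id_D$ contains $\bx$, which means that $D$ is $\bx$-nilpotent.

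An exact functor that preserves coproducts and has compactly generated source admits a right adjoint \cite[Theorem~4.1]{Neeman}. Applied to the inclusion of $\cT_{\bx}$, this provides for each $M$ a morphism $\Gamma_{\cV(\bx)}M\to M$, with source in $\cT_{\bx}$, such that
\begin{equation}\label{eq:univ}
\rH_D(\Gamma_{\cV(\bx)}M)\xrightarrow{\;\cong\;}\rH_D(M)\qquad\text{for all }D\in\cT_{\bx}\,.
\end{equation}
This defines the \emph{local cohomology functor}. We will also use that
\begin{equation}\label{eq:detect}
\text{$N\in\cT_{\bx}$ is zero if $\rH_D(N)=0$ for all compact $\bx$-nilpotent $D$.}
\end{equation}
This holds since the objects $D$ with $\rH_D(N)=0$ form a localizing subcategory, which under this hypothesis contains $N$.

\subsection{Adding one element}

Set $G_s=\Gamma_{\cV(\bx_s)}M$, so that $G_0=M$. As $\cT_{\bx_s}\subseteq\cT_{\bx_{s-1}}$, there is by \eqref{eq:univ} a unique morphism $G_s\to G_{s-1}$ compatible with the morphisms to $M$. These are the morphisms in Theorem~\ref{thmA}\eqref{A:gamma}. For noetherian $R$ the following properties belong to the basic theory of \cite{BIK08}.

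\begin{lemma}\label{lem:gamma}
Let $1\leq s\leq t$ and let $Q$ be a cone of $G_s\to G_{s-1}$. Then
\begin{enumerate}
\item\label{gamma:torsion} $\rH_C(G_s)$ is $x_s$-torsion for every compact object $C$; and
\item\label{gamma:iso} $x_s\colon Q\to\susp^{|x_s|}Q$ is an isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{gamma:torsion} The objects $N$ for which $\rH_C(N)$ is $x_s$-torsion form a localizing subcategory, and it contains the generators of $\cT_{\bx_s}$.

\eqref{gamma:iso} Let $D$ be compact and $\bx_{s-1}$-nilpotent. By Lemma~\ref{lem:nil}, the object $\kos{D}{x_s}$ lies in $\cT_{\bx_s}$. Applying \eqref{eq:univ} to $G_s$ and to $G_{s-1}$ gives $\rH_{\kos{D}{x_s}}(Q)=0$. So $x_s$ acts bijectively on $\rH_D(Q)$, and therefore $\rH_D(\kos{Q}{x_s})=0$. Since $\kos{Q}{x_s}$ lies in $\cT_{\bx_{s-1}}$, it is zero by \eqref{eq:detect}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
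\section{Regular sequences}\label{sec:regular}

A sequence $x_1,\ldots,x_t$ is \emph{weakly regular} on an $R$-module $X$ if $x_1$ acts injectively on $X$ and $x_2,\ldots,x_t$ is weakly regular on $X/x_1X$. The empty sequence is weakly regular on every module.

\subsection{For modules}

\begin{lemma}\label{lem:key}
Let $X\subseteq Y$ be $R$-modules and $x\in R$. Assume that $x$ acts bijectively on $Y$ and that $Y/X$ is $x$-torsion. Then a sequence $y_1,\ldots,y_r$ is weakly regular on $X/xX$ if and only if it is weakly regular on $Y/X$.
\end{lemma}
\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Put $y=y_1$.

Let $S\subseteq Y/X$ be the submodule of elements killed by $x$. Multiplication by $x$ on $Y$ induces an isomorphism $S\cong X/xX$. As $Y/X$ is $x$-torsion, each of its non-zero submodules has non-zero intersection with $S$. Applying this to the kernel of $y$, we see that $y$ acts injectively on $Y/X$ if and only if it does so on $X/xX$.

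Assume that it does. Then $X\cap yY=yX$, so $X'=X/yX$ is a submodule of $Y'=Y/yY$. Since $x(yY)=yY$, the element $x$ acts bijectively on $Y'$. Moreover
\[
X'/xX'\cong (X/xX)\big/y(X/xX)\qquad\text{and}\qquad Y'/X'\cong (Y/X)\big/y(Y/X)\,,
\]
and the latter module is $x$-torsion. Now apply the induction hypothesis to $X'\subseteq Y'$ and $y_2,\ldots,y_r$.
\end{proof}

\subsection{In triangulated categories}

Fix an object $C$ of $\cT$ and write $\rH=\rH_C$.

\begin{definition}
Let $x\in R$. A morphism $f\colon N\to M$ is an \emph{$x$-step} if
\begin{enumerate}[label=(\roman*)]
\item\label{step:kos} there is an exact triangle $N\xrightarrow{f}M\xrightarrow{x}\susp^{|x|}M\to\susp N$; or
\item\label{step:gamma} $\rH(N)$ is $x$-torsion and $x$ acts bijectively on $\rH(\cone f)$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:tower}
Consider morphisms
\[
M_t\xrightarrow{f_t}M_{t-1}\longrightarrow\cdots\longrightarrow M_1\xrightarrow{f_1}M_0
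\]
where each $f_s$ is an $x_s$-step. Then $f_1,\ldots,f_t$ are all $C$-ghost if and only if $x_1,\ldots,x_t$ is weakly regular on $\rH(M_0)$.
\end{theorem}
\begin{proof}
We use induction on $t$, the case $t=0$ being trivial. Put $x=x_1$, $X=\rH(M_0)$ and $Y=\rH(\cone f_1)$. By the induction hypothesis, $f_2,\ldots,f_t$ are $C$-ghost if and only if $x_2,\ldots,x_t$ is weakly regular on $\rH(M_1)$. So it suffices to prove:
\begin{enumerate}[label=(\alph*)]
\item\label{claim:a} $f_1$ is $C$-ghost if and only if $x$ acts injectively on $X$; and
\item\label{claim:b} in that case $\rH(M_1)$ and $X/xX$ have the same weakly regular sequences.
\end{enumerate}
The long exact sequence
\[
\cdots\longrightarrow\rH(M_1)\xrightarrow{\rH(f_1)}X\xrightarrow{\;g\;}Y\longrightarrow\rH(\susp M_1)\longrightarrow\cdots
\]
shows that $f_1$ is $C$-ghost if and only if $g$ is injective, and that then $\rH(M_1)\cong Y/g(X)$.

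If $f_1$ satisfies \ref{step:kos}, then $g$ is multiplication by $x$ on $X$, and both claims follow.

Suppose $f_1$ satisfies \ref{step:gamma}. The kernel of $g$ is a quotient of $\rH(M_1)$, hence $x$-torsion, so it vanishes when $x$ acts injectively on $X$. Conversely, when $g$ is injective, $x$ acts injectively on $X$ because it does so on $Y$. This proves \ref{claim:a}, and \ref{claim:b} is Lemma~\ref{lem:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By \eqref{eq:kos}, each $K_s\to K_{s-1}$ is an $x_s$-step. When $\cT$ is compactly generated and $C$ is compact, each $G_s\to G_{s-1}$ is an $x_s$-step by Lemma~\ref{lem:gamma}. Since $K_0=M=G_0$, Theorem~\ref{thm:tower} gives both equivalences.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Koszul objects on powers}

The rest of the note concerns Theorems~\ref{thmB} and~\ref{thmC}. Both rest on the observation that, as $n$ grows, an $\bx$-nilpotent object cannot distinguish $M$ from its Koszul objects on $x_1^n,\ldots,x_t^n$.

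\subsection{The direct system}

We use the construction of \cite[Section~3]{KLS}. For $n\geq1$ let $K_{s,n}=\susp^{-s}\kos{M}{(x_1^n,\ldots,x_s^n)}$. Starting from $u_{0,n}=\id_M$, choose inductively morphisms of exact triangles
\begin{equation}\label{eq:system}
\begin{tikzcd}
K_{s,n}\ar[r]\ar[d,dashed,"u_{s,n}"] & K_{s-1,n}\ar[r,"x_s^n"]\ar[d,"u_{s-1,n}"] & \susp^{n|x_s|}K_{s-1,n}\ar[r]\ar[d,"\pm x_s\circ\susp^{n|x_s|}u_{s-1,n}"] & \susp K_{s,n}\ar[d,dashed]\\
K_{s,n+1}\ar[r] & K_{s-1,n+1}\ar[r,"x_s^{n+1}"] & \susp^{(n+1)|x_s|}K_{s-1,n+1}\ar[r] & \susp K_{s,n+1}
\end{tikzcd}
\end{equation}
where the sign is the one making the middle square commute. Any such choices will do. The composites $p_n\colon K_{t,n}\to K_{0,n}=M$ satisfy $p_{n+1}u_{t,n}=p_n$.

\begin{lemma}\label{lem:colim}
For every $\bx$-nilpotent object $D$, the morphisms $p_n$ induce an isomorphism
\[
\colim_n\rH_D(K_{t,n})\xrightarrow{\;\cong\;}\rH_D(M)\,.
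\]
\end{lemma}
\begin{proof}
Fix $s$ and choose $m$ with $x_s^m$ zero on $D$. Apply $\rH_D$ to \eqref{eq:system}. In the third column, a composite of $m$ consecutive transition maps is a multiple of $x_s^m$ and thus zero. So the colimit of this column vanishes. As filtered colimits are exact, the map $\colim_n\rH_D(K_{s,n})\to\colim_n\rH_D(K_{s-1,n})$ is bijective. Compose these maps for $s=t,\ldots,1$.
\end{proof}

\subsection{Homotopy colimits}

Assume for the rest of this section that $\cT$ is compactly generated. The homotopy colimit of a sequence $N_1\to N_2\to\cdots$ is a cone of the endomorphism $\id-\mathrm{shift}$ of $\coprod_nN_n$. Hence any compatible family of morphisms $N_n\to N$ extends to $\hocolim_nN_n$. For compact $D$ the canonical map
\begin{equation}\label{eq:compact}
\colim_n\rH_D(N_n)\longrightarrow\rH_D(\hocolim_nN_n)
\end{equation}
is bijective; see \cite[Lemma~2.8]{Neeman}.

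\begin{lemma}\label{lem:nil-torsion}
Every $\bx$-nilpotent object, compact or not, lies in $\cT_{\bx}$.
\end{lemma}
\begin{proof}
Let $M$ be $\bx$-nilpotent and use the notation of Lemma~\ref{lem:gamma}. We show by induction on $s$ that $G_s\cong M$. Suppose $G_{s-1}\cong M$. For compact $C$, both $\rH_C(G_{s-1})$ and $\rH_C(G_s)$ are $x_s$-torsion, and hence so is $\rH_C(Q)$. As $x_s$ acts bijectively on this module, it is zero. Thus $Q=0$ and $G_s\cong G_{s-1}$.
\end{proof}

Let $V_n$ be a cone of $p_n$, and complete $(u_{t,n},\id_M)$ to a morphism of exact triangles by some $v_n\colon V_n\to V_{n+1}$. Let $\rL_{\cV(\bx)}M$ be a cone of $\Gamma_{\cV(\bx)}M\to M$. The following result contains Theorem~\ref{thmC}.

\begin{theorem}\label{thm:hocolim}
There are isomorphisms
\[
\kappa\colon\hocolim_nK_{t,n}\to\Gamma_{\cV(\bx)}M\qquad\text{and}\qquad\lambda\colon\hocolim_nV_n\to\rL_{\cV(\bx)}M
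\]
whose restrictions $\kappa_n$ to $K_{t,n}$ and $\lambda_n$ to $V_n$ form, for every $n$, a morphism of exact triangles
\begin{equation}\label{eq:compare}
\begin{tikzcd}
K_{t,n}\ar[r,"p_n"]\ar[d,"\kappa_n"] & M\ar[r]\ar[d,"="] & V_n\ar[r]\ar[d,"\lambda_n"] & \susp K_{t,n}\ar[d,"\susp\kappa_n"]\\
\Gamma_{\cV(\bx)}M\ar[r] & M\ar[r] & \rL_{\cV(\bx)}M\ar[r] & \susp\Gamma_{\cV(\bx)}M\,.
\end{tikzcd}
\end{equation}
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:nil} and~\ref{lem:nil-torsion}, the object $K_{t,n}$ lies in $\cT_{\bx}$. By \eqref{eq:univ} there is a unique $\kappa_n$ making the left square commute. Choose $\lambda_n$ completing \eqref{eq:compare}. Again by \eqref{eq:univ}, there are no non-zero morphisms $\susp K_{t,n}\to\rL_{\cV(\bx)}M$, so $\lambda_n$ is the only morphism making the middle square commute. Uniqueness yields $\kappa_{n+1}u_{t,n}=\kappa_n$ and $\lambda_{n+1}v_n=\lambda_n$. Let $\kappa$ and $\lambda$ be extensions of these families to the homotopy colimits.

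For compact $\bx$-nilpotent $D$, the map $\rH_D(\kappa)$ is bijective by \eqref{eq:compact}, Lemma~\ref{lem:colim} and \eqref{eq:univ}. The cone of $\kappa$ lies in $\cT_{\bx}$, so it is zero by \eqref{eq:detect}. Thus $\kappa$ is an isomorphism.

For an arbitrary compact object $C$, apply $\rH_C$ to \eqref{eq:compare} and take the colimit over $n$. By \eqref{eq:compact} and the five lemma, $\rH_C(\lambda)$ is bijective. So $\lambda$ is an isomorphism too.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application: Level}\label{sec:level}

In this section $\cT$ is again an arbitrary $R$-linear triangulated category.

\subsection{Powers of a weakly regular sequence}

Over a commutative ring the next statement is classical; see \cite[Theorem~16.1]{Matsumura}. Lemma~\ref{lem:key} gives it in the graded-commutative case as well.

\begin{corollary}\label{cor:powers}
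If $x_1,\ldots,x_t$ is weakly regular on a module $X$, then so is $x_1^n,\ldots,x_t^n$ for every $n\geq1$.
\end{corollary}
\begin{proof}
We use induction on $t$. Put $x=x_1$; then $x^n$ acts injectively on $X$. The element $x^2$ is central, and $X$ embeds in the localization $Y=X[x^{-2}]$. Lemma~\ref{lem:key} applies to $X\subseteq Y$ with $x$ and with $x^n$, so $X/xX$ and $X/x^nX$ have the same weakly regular sequences. By the induction hypothesis $x_2^n,\ldots,x_t^n$ is one of them.
\end{proof}

\subsection{The lower bound}

Let $\thick^0(C)=\{0\}$, and let $\thick^1(C)$ consist of the retracts of finite sums of shifts of $C$. For $n\geq2$, let $\thick^n(C)$ consist of the retracts of objects $E$ in exact triangles $E'\to E\to E''\to\susp E'$ with $E'\in\thick^1(C)$ and $E''\in\thick^{n-1}(C)$. Following \cite{ABIM}, $\level^C_\cT(M)$ is the least $n$ with $M\in\thick^n(C)$. It is infinite when $M\notin\thick_\cT(C)$.

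The ghost lemma states that if $t\geq1$ and $\level^C_\cT(M)\leq t$, then any composite of $t$ many $C$-ghost morphisms starting at $M$ is zero; see \cite[Lemma~4.11]{Rouquier}.

\begin{proof}[Proof of Theorem~\ref{thmB}]
We may assume $t\geq1$ and $M\in\thick_\cT(C)$. Since $\rH_M(M)\neq0$, the functor $\rH_M$ cannot vanish on $C$. So there is a non-zero morphism $f\colon\susp^dM\to C$ for some $d$. By Lemma~\ref{lem:colim}, applied to the Koszul objects on $C$, it factors through
\[
\susp^{-t}\kos{C}{(x_1^n,\ldots,x_t^n)}\longrightarrow\cdots\longrightarrow\susp^{-1}\kos{C}{x_1^n}\longrightarrow C
\]
for some $n$. These $t$ morphisms are $C$-ghost by Corollary~\ref{cor:powers} and Theorem~\ref{thmA}. Hence $f$ is a non-zero composite of $t$ many $C$-ghost morphisms, and the ghost lemma gives $\level^C_\cT(M)\geq t+1$. The last assertion of the theorem follows from Lemma~\ref{lem:nil}.
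\end{proof}

\end{document}
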